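\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand\Z{\mathbf Z}
\newcommand\R{\mathbf R}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Parametric decompositions without signs]
{Exact parametric decompositions of polyhedra without signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barvinok's algorithm describes the integer points of a polyhedron by adding
and subtracting cones. K\"oppe and Verdoolaege used half-open polyhedra to
remove the lower-dimensional terms from such formulas. We show that the signs
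can be removed as well. Let $d$ be fixed, and let $A$ be an integer $m\times d$
matrix with entries bounded by $\Delta$. We compute in polynomial time a single
partition of $\{x:Ax\le q\}$, valid for all $q$, into
$O(m^{2d}\log^{d-1}\Delta)$ half-open polyhedra. The integer points of each
piece split into a bounded number of injective images of products of standard
simplices. The parametric counting function thus becomes a sum of products of
binomial coefficients. Both exponents in the bound are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\Z^{m\times d}$ have entries of absolute value at most $\Delta$, where
$\Delta\ge2$. We study the polyhedra
\[
  P_q=\{\,x\in\R^d: Ax\prec q\,\},\qquad q\in\R^m .
\]
Here and below, $\prec$ stands for a prescribed choice of $\le$ or $<$ in each
inequality, and a set defined by such a system is called \emph{half-open}. We
do not assume that $P_q$ is bounded or full-dimensional. Our goal is a short
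description of $P_q\cap\Z^d$ that is computed once, from $A$, and gives for
every $q$ the counting function and the generating series
\[
  c(q)=\#(P_q\cap\Z^d),\qquad g_{P_q}(z)=\sum_{x\in P_q\cap\Z^d}z^x .
\]
The dimension $d$ is fixed, while $m$ is part of the input. The constants in
$O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ depend only on $d$. We write $[P]$ for
the indicator function of $P$. We begin with the known techniques.

\subsection{Signed decompositions}
Barvinok \cite{Bar} showed that $g_{P_q}$ can be computed in polynomial time
as a sum of rational functions. His method extends to parametric polytopes
\cite{BP,VSBLB}. Its main step writes a simplicial cone as a signed sum of
unimodular cones, and the usual analysis bounds their number by
$(2\log_2\Delta)^{O(d\log d)}$, up to a constant factor. Recent variants, such
as those of Tao, Xin and Zhang \cite{TXZ} and of Xin and Zhang \cite{XZ}, also
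produce signed sums. The signs cannot be avoided as long as the pieces are
unimodular cones: a unimodular subdivision of the cone spanned by $(1,0)$ and
$(1,n)$ has at least $n$ maximal cones.

\subsection{Half-open polyhedra and primal algorithms}
A decomposition into closed cones also has lower-dimensional terms. These can
be suppressed by passing to the dual space \cite{BP} or by an irrational shift
\cite{BS,Koe}. K\"oppe and Verdoolaege removed them on the level of indicator
functions.

\begin{theorem}[{\cite[Theorem 3]{KV}}]\label{th:KV}
Let $K_i\subseteq\R^n$ be finitely many closed full-dimensional polyhedra such
that $\sum_i\eps_i[K_i]$ is a linear combination of indicator functions of
lower-dimensional polyhedra. Let $y$ be a vector that is orthogonal to none of
the outer normals of the defining inequalities. Obtain $\tilde K_i$ from $K_i$
by making strict those inequalities whose outer normal has positive scalar
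product with $y$. Then $\sum_i\eps_i[\tilde K_i]=0$.
\end{theorem}

From this they obtained exact signed decompositions of half-open simplicial
cones, and representations of $g_{P_q}$ and $c(q)$ that have polynomial size
even when $m$ varies. The coefficients $\eps_i$ are not changed by
Theorem~\ref{th:KV}, so these representations still rely on cancellation
between full-dimensional terms.

\subsection{Formulas without signs}
Descriptions without cancellation exist if their size may grow like a power of
$\Delta$. Examples are Stanley's decompositions \cite{Sta} and the dynamic
program over binary digits of Dadush et al.\ \cite{DDHSW}. For a Schur
polynomial in a fixed number of variables, Fomin, Grigoriev, Nogneng and Schost
\cite{FGNS} found a positive formula of bounded length in terms of complete
homogeneous polynomials; our formula \eqref{eq:gf} has the same shape. For
general matrices, Goemans and Rothvoss \cite{GR} cover the integer points of a
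polytope by polynomially many parallelepipeds inside it. These overlap, and
their number depends on $q$.

\subsection{The results of this paper}
In Section~\ref{s:real} we construct in polynomial time an exact identity
\begin{equation}\label{eq:main}
  [P_q]=\sum_{i=1}^N[Q_i](q)\,[T_i(q)]\quad\text{for all }q\in\R^m,
  \qquad N=O(m^{2d}\log^{d-1}\Delta),
\end{equation}
in which \emph{every coefficient is $0$ or $1$} (Theorem~\ref{th:real}). The
$Q_i$ are half-open cones of parameters. The $T_i(q)$ are half-open polyhedra
whose constraint matrices become bounded integer matrices after a unimodular
transformation and a scaling of the coordinates by powers of two. As in
\cite{KV}, there are no boundary terms and the normals do not depend on $q$.
In addition, any set of inequalities of $P_q$ may be strict, also for
non-simplicial cones.

In Section~\ref{s:integer} we deduce a partition of $P_q\cap\Z^d$ into
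$O(m^{2d}\log^{d-1}\Delta)$ \emph{blocks}, again for all $q$ at once
(Theorem~\ref{th:blocks}). A block is an injective affine image of a product of
sets
\[
  S_r(n)=\{\,\xi\in\Z_{\ge0}^r:\xi_1+\dots+\xi_r\le n\,\},
  \qquad n\in\Z_{\ge0}\cup\{\infty\}.
\]
The sum of the dimensions $r$ of the factors is the \emph{rank} of the block.
Our blocks have rank at most $2d-1$. Since $\#S_r(n)=\binom{n+r}{r}$, the
function $c(q)$ can be read off without subtracting terms and without
expanding around a pole.

\begin{example}
For integers $n,q\ge1$, the integer points with $0\le x_2\le nx_1$ and
$x_1\le q$ form the two blocks
\[
  \begin{pmatrix}1\\0\end{pmatrix}
  +\begin{pmatrix}0&1&1\\1&0&n\end{pmatrix}
  \bigl(S_1(n-1)\times S_2(q-1)\bigr)
  \quad\text{and}\quad
  \begin{pmatrix}1\\n\end{pmatrix}S_1(q).
\]
Their number is $n\binom{q+1}2+(q+1)$.
\end{example}

Theorem~\ref{th:lower} shows that neither of the exponents $d-1$ and $2d$ can
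be lowered. It also shows that blocks of rank $d$ do not suffice for $d\ge2$.
So the rank $2d-1$ is optimal in the plane; for $d\ge3$ we do not determine the
least possible rank. The constants depending on $d$ are large, and we make no
claim of practical efficiency.

Besides Theorem~\ref{th:KV}, the proof uses the idea of Hayes and Larman
\cite{HL} and of Cook, Hartmann, Kannan and McDiarmid \cite{CHKM} of grouping
points by the orders of magnitude of their slacks. This idea also underlies
\cite{GR}. It leads to overlapping patches, each of which is simple in its own
reduced lattice basis. The main new step is Lemma~\ref{l:frame}. It chooses
these bases so that overlapping patches are simple in a \emph{common} basis,
and the overlaps can then be cut away at constant cost.

\section{Exact unsigned decompositions into half-open polyhedra}
\label{s:real}

We call a matrix \emph{dyadic of height $H$} if it is given in the form
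\[
  C\,\diag(2^{-k_1},\dots,2^{-k_d})\,U,
\]
where $U\in\mathrm{GL}_d(\Z)$, the $k_j$ are arbitrary integers, and $C$ is an
integer matrix with at most $H$ rows and entries of absolute value at most $H$.

\begin{theorem}\label{th:real}
For each $d$ there are a constant $H$ and a polynomial-time algorithm that,
given $A$ and the choice of strict inequalities, computes an identity
\eqref{eq:main} with the following properties. Each $Q_i\subseteq\R^m$ is a
half-open rational cone given by at most $m$ inequalities, and
\[
  T_i(q)=\{\,x\in\R^d:A_ix\prec E_iq\,\},
\]
where $E_i$ is rational and $A_i$ is dyadic of height $H$.
\end{theorem}

The proof occupies this section.

\subsection{From dissections to parametric partitions}
A \emph{dissection} of a closed polyhedron $K$ is a finite family of closed
full-dimensional polyhedra $K_i$ such that $[K]=\sum_i[K_i]$ outside a finite
union of hyperplanes. In particular $K_i\subseteq K$. When we construct
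dissections, we tacitly drop inequalities $0\le0$, and we drop
lower-dimensional pieces, which are recognized by linear programming. We work
with the cone
\[
  \hat P=\{\,(x,q)\in\R^d\times\R^m:Ax\le q\,\}.
\]

\begin{lemma}\label{l:exact}
Given a dissection of $\hat P$ into rational cones, one can in polynomial time
make some of their inequalities strict so that they form a partition of
$\{(x,q):Ax\prec q\}$.
\end{lemma}

\begin{proof}
Put $s_i=-1$ if the $i$th inequality of $Ax\prec q$ is strict, and $s_i=1$
otherwise. Let $y=(0,s)+(\gamma,\gamma^2,\dots,\gamma^{d+m})$. For small
$\gamma>0$, the scalar product of $y$ with each normal has the sign of its
first nonzero coefficient as a polynomial in $\gamma$. For the $i$th outer
normal of $\hat P$ this sign is $-s_i$. Now apply Theorem~\ref{th:KV} in
$\R^{d+m}$.
\end{proof}

Such a partition restricts to a partition of $P_q$ for every $q$, including
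degenerate values.

\subsection{The dissection into products of simplices}
A \emph{cell} is a cone in the space of pairs $(x,q)$ that is given by the
following rational data. First, there is a system $Rq\le0$. Second, there are
coordinates $p=Gx-Eq$, where $G$ is a nonsingular lower triangular integer
$d\times d$ matrix. Third, $p_1,\dots,p_d$ are distributed into ordered
\emph{chains}, each of which imposes the inequalities
\[
  0\le p_{i_1}\le\dots\le p_{i_l}\le t .
\]
Here $t$ is either a linear form in $q$, and then the chain is \emph{bounded},
or $t=\infty$. The \emph{gaps} of the chain are the linear functions
$p_{i_1},p_{i_2}-p_{i_1},\dots,p_{i_l}-p_{i_{l-1}}$ and, for a bounded chain,
$t-p_{i_l}$.

The next lemma refines Fourier--Motzkin elimination with a case distinction on
the binding bounds, as used for instance in \cite{Sch}.

\begin{lemma}\label{l:cells}
One can compute in polynomial time a dissection of $\hat P$ into $O(m^{2d})$
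cells. In each cell, $R$ has at most $m$ rows and the entries of $G$ are at
most $\Delta^{O(1)}$ in absolute value.
\end{lemma}

\begin{proof}
We treat any cone given by at most $m$ homogeneous rational inequalities in
$(x,q)$, by induction on $d$, and we allow $G$ to be rational until the end.
For $d=0$ the cone is a cell.

Let $d\ge1$ and $x'=(x_1,\dots,x_{d-1})$. The inequalities that involve $x_d$
bound it from below or above by linear functions of $(x',q)$; we delete
repeated bounds. If there are none, we treat $x_d\ge0$ and $x_d\le0$
separately. We distinguish $O(m^2)$ cases according to the greatest lower bound
$\ell^-$ and the least upper bound $\ell^+$, as far as they exist. In each case
$(x',q)$ ranges over a cone defined by the inequalities without $x_d$, the
comparisons of $\ell^\pm$ with the other bounds of the same kind, and
$\ell^-\le\ell^+$. These are at most $m$ inequalities. We dissect this cone by
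induction and consider one of its cells.

If only one of $\ell^\pm$ exists, we add the unbounded chain $0\le p_d$, where
$p_d=x_d-\ell^-$ or $p_d=\ell^+-x_d$. Otherwise we write
\[
  \ell^+-\ell^-=c_0(q)+\sum_\delta c_\delta\,\delta ,
\]
where $c_0$ is linear and $\delta$ runs over the gaps of the cell. The gaps of
a bounded chain add up to its bound $t$. By changing $c_0$ we can therefore
arrange that the least coefficient $c_\delta$ in each bounded chain is $0$.
Since $\ell^+-\ell^-\ge0$ on the cell, the coefficients in the unbounded chains
are nonnegative too. Moreover $c_0(q)\ge0$ on the cell, because $c_0(q)$ is the
value of $\ell^+-\ell^-$ at a vertex of the fiber over $q$.

We cut $[\ell^-,\ell^+]$ into consecutive intervals of lengths $c_0(q)$ and
$c_\delta\delta$, omitting lengths that vanish identically. Consider one of
these $O(1)$ intervals, with left end $\ell$. If its length is $c_0(q)$, we put
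$p_d=x_d-\ell$ and add the chain $0\le p_d\le c_0(q)$. If its length is
$c_\delta\delta$, then $\delta=p^+-p^-$ for consecutive members $p^-\le p^+$ of
a chain, where we count $0$ and $t$ as members. We insert
$p_d=p^-+(x_d-\ell)/c_\delta$ between them. In both cases the new inequalities
say precisely that $x_d$ lies in the interval.

Every coefficient results from $O(1)$ arithmetic operations on the input, and
those of $x$ depend only on $A$. Finally we multiply all $p_j$ and all bounds
$t$ by a common denominator of the entries of $G$.
\end{proof}

\subsection{Commensurable reduced bases}
Reduced bases of $\Z^d$ for two comparable norms can differ by a matrix with
very large entries. If we scale the basis vectors to length about $1$, the
entries become bounded, but their denominators can be large. We avoid this by
making the scaled vectors generate a \emph{diagonal} lattice. The existence of
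a suitable diagonal lattice is a $2$-adic counterpart of Margulis's theorem
that a fixed compact set of unimodular lattices meets every orbit of the
diagonal group; see \cite{TW}. We need a choice that is also stable under
changes of the norm.

The \emph{pivot} of a vector in $\Z^d\setminus2\Z^d$ is the position of its
last odd entry. Given a norm, let $\mu_i$ be the least norm of a vector with
pivot $i$.

\begin{lemma}\label{l:frame}
There is a constant $\kappa=\kappa(d)\ge1$ with the following property. Given a
Euclidean norm on $\R^d$ with rational Gram matrix, one can compute in
polynomial time a basis $u_1,\dots,u_d$ of $\Z^d$ and integers $k_i$ with
$2^{k_i}\asymp\mu_i$, such that the vectors $f_i=2^{-k_i}u_i$ form a basis of
$\Lambda=2^{-k_1}\Z\times\dots\times2^{-k_d}\Z$ and satisfy
\begin{equation}\label{eq:frame}
  \kappa^{-1}\max_i|c_i|\le\Bigl\|\sum_ic_if_i\Bigr\|\le\kappa\max_i|c_i|
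  \qquad(c\in\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Compute an LLL-reduced basis $b_1,\dots,b_d$ \cite{LLL}, sort it by increasing
norm, and put $\nu_j=\lfloor\log_2\norm{b_j}\rfloor$. The product of the norms
is at most $2^{d(d-1)/4}$ times the covolume of $\Z^d$. By Cramer's rule and
Hadamard's inequality, the vectors $2^{-\nu_j}b_j$ satisfy an estimate of the
form \eqref{eq:frame}.

By Gaussian elimination modulo $2$, add to each $b_j$ a $0/1$ combination of
$b_1,\dots,b_{j-1}$ so that the resulting vectors $b_j'$ have distinct pivots
$\pi(j)$. Then $\mu_{\pi(j)}\le\norm{b_j'}=O(2^{\nu_j})$. The pivot of an
integer combination of the $b_i'$ is the largest $\pi(i)$ for which the
coefficient is odd. So a vector with pivot $\pi(j)$ involves $b_j'$. It
therefore involves some $b_i$ with $i\ge j$, and it has norm
$\Omega(2^{\nu_j})$. Thus $k_{\pi(j)}=\nu_j$ defines integers with
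$2^{k_i}\asymp\mu_i$.

We construct $f_{\pi(j)}$ for $j=1,\dots,d$ in turn. The entries of
$b_1',\dots,b_{j-1}'$ in the positions $\pi(1),\dots,\pi(j-1)$ form a matrix of
odd determinant, since it is unitriangular modulo $2$ when ordered by pivots.
Hence we can add to $b_j$ an integer combination of $b_1,\dots,b_{j-1}$ so that
its entries in these positions become divisible by $2^{\nu_j-\nu_1}$. Multiply
the result by $2^{-\nu_j}$. Its entry in position $\pi(i)$ now lies in
$2^{-\nu_1}\Z$ for $i<j$ and in $2^{-\nu_j}\Z$ for $i\ge j$. Both groups are
contained in $2^{-\nu_i}\Z$, so the vector lies in $\Lambda$. Subtracting
integer multiples of $f_{\pi(j-1)},\dots,f_{\pi(1)}$, in this order, we obtain
\[
  f_{\pi(j)}=2^{-\nu_j}b_j+\sum_{i<j}\theta_{ij}\,2^{-\nu_i}b_i\in\Lambda,
  \qquad|\theta_{ij}|\le\tfrac12 .
\]
Because $\nu_i\le\nu_j$ for $i<j$, the vector $u_{\pi(j)}=2^{\nu_j}f_{\pi(j)}$
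still lies in $b_j+\sum_{i<j}\Z b_i$. So the $u_i$ form a basis of $\Z^d$.
Comparing determinants shows that the $f_i$ form a basis of $\Lambda$. Finally,
a bounded unitriangular change of basis preserves \eqref{eq:frame} up to the
value of the constant.
\end{proof}

We call $f_1,\dots,f_d$ the \emph{frame} of the norm.

\begin{lemma}\label{l:comm}
If two norms satisfy $\norm{\cdot}\asymp\norm{\cdot}^*$, then the matrix that
expresses one frame in the other has rational entries with numerators and
denominators $O(1)$.
\end{lemma}

\begin{proof}
We have $\mu_i\asymp\mu_i^*$, so $|k_i-k_i^*|\le h$ for an integer $h=O(1)$.
Hence $f_j^*\in\Lambda^*\subseteq2^{-h}\Lambda$, and the coordinates of $f_j^*$
in the basis $f_1,\dots,f_d$ lie in $2^{-h}\Z$. They are $O(1)$ by
\eqref{eq:frame}.
\end{proof}

\subsection{The dyadic dissection of a cell}

\begin{lemma}\label{l:patch}
Let $K$ be a cell and $D=|\det G|$. One can compute in polynomial time a
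dissection of $K$ into $O(\log^{d-1}(2D))$ cones, each defined by the system
$Rq\le0$ of $K$ and a system $A'x\le E'q$ with $A'$ dyadic of height $O(1)$.
\end{lemma}

\begin{proof}
For a linear function $\varphi$ of $(x,q)$, let $\bar\varphi\in\R^d$ be its
vector of $x$-coefficients. Put
\[
  \eps=\frac1{4(d+1)},\qquad\eta=4^{-d-1}\eps,\qquad
  L=\lfloor\log_2(\kappa^2D)\rfloor+1 .
\]

\emph{Step 1: Types.} A \emph{type} consists of a choice of one \emph{omitted}
gap in each bounded chain, an ordering $y_1,\dots,y_d$ of the remaining gaps of
$K$, and integers $e_1,\dots,e_{d-1}\in\{0,\dots,L\}$. There are $O(L^{d-1})$
types. Fix one, and define
\[
  w_d=1,\qquad w_j=2^{-e_j}w_{j+1},\qquad z_j=y_j/w_j .
\]
An index $b$ is a \emph{break} if $b=d$ or $e_b=L$. The vectors $\bar y_j$ form
a basis of the lattice generated by the rows of $G$, which has index $D$ in
$\Z^d$. The \emph{norm of the type} is the Euclidean norm for which
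$\bar z_1,\dots,\bar z_d$ are orthonormal. Let $f_i=2^{-k_i}u_i$ be its frame.

We claim that for each break $b$, the space $W_b$ spanned by
$\bar z_1,\dots,\bar z_b$ is spanned by some of the $f_i$. We may assume $b<d$.
The coordinates of an integer vector in the basis $\bar y_j$ lie in
$D^{-1}\Z$. So an integer vector outside $W_b$ has norm at least
$w_{b+1}/D>\kappa^2w_b$. On the other hand, let $j\le b$. By \eqref{eq:frame},
every $u_i$ that occurs in the expansion of the integer vector $\bar y_j$
satisfies $\norm{u_i}\le\kappa^2\norm{\bar y_j}\le\kappa^2w_b$. These $u_i$
therefore lie in $W_b$, and they span it.

\emph{Step 2: Rounding.} Let $\varphi$ be a linear combination of
$z_1,\dots,z_d$. Round each coordinate of $\bar\varphi$ in the frame to a
nearest multiple of $1/\lceil d\kappa/\eta\rceil$. Let $\varphi'$ be the linear
combination of $z_1,\dots,z_d$ that has the rounded vector as its vector of
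$x$-coefficients. The rounding error has norm at most $\eta/d$. If $b$ is a
break and $\bar\varphi\in W_b$, the error lies in $W_b$ by Step~1. In that case
\begin{equation}\label{eq:round}
  |\varphi'-\varphi|\le\eta Z_b,\qquad\text{where }Z_b=\max_{i\le b}|z_i| .
\end{equation}
For each bounded chain, let $\sigma$ be the sum of the $y_j$ that belong to it,
let $h$ be the largest of their indices, and put
$\tilde\sigma=w_h\cdot(\sigma/w_h)'$. The \emph{patch} of the type is the cone
defined by $Rq\le0$ and
\begin{gather}
  z_1'\ge0,\qquad z_j'\le2z_{j+1}'\ \ (j<d),\qquad
  z_{j+1}'\le4z_j'\ \ (j\text{ not a break}),\label{eq:patch1}\\
  \tilde\sigma\le(1-2\eps)\,t\quad\text{for each bounded chain with bound }t.
  \label{eq:patch2}
\end{gather}
The vectors $\bar z_j$ and $\bar\sigma/w_h$ have norm $O(1)$. Thus, after we
divide \eqref{eq:patch2} by $w_h$, the $x$-coefficient vectors of these $O(1)$
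inequalities have frame coordinates with numerators and denominators $O(1)$.

We compare \eqref{eq:patch1} with the unrounded conditions
\begin{equation}\label{eq:core}
  0\le z_1\le\dots\le z_d,\qquad z_{j+1}\le2z_j\ \ (j\text{ not a break}).
\end{equation}
Let $b$ be the first break with $b\ge j$. Either system implies
$Z_b\le4^{d+1}z_j$. This is clear for \eqref{eq:core}. Under \eqref{eq:patch1}
we have $0\le z_i'\le4^dz_j'$ for all $i\le b$. Then \eqref{eq:round} gives
$Z_b\le4^dz_j'+\eta Z_b$, so $Z_b\le2\cdot4^dz_j'$ and
$z_j\ge z_j'-\eta Z_b\ge z_j'/2$, as required. By \eqref{eq:round}, either
system therefore implies
\begin{equation}\label{eq:rel}
  z_j\ge0,\qquad|z_j'-z_j|\le\eps z_j,\qquad
  |\tilde\sigma-\sigma|\le\eps y_h\le\eps\sigma .
\end{equation}

\emph{Step 3: The patches lie in $K$ and cover it.} On a patch,
\eqref{eq:rel} and \eqref{eq:patch2} give $y_j\ge0$, $t\ge0$ and
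$\sigma\le\frac{1-2\eps}{1-\eps}t\le(1-\eps)t$. So each omitted gap satisfies
\begin{equation}\label{eq:omitted}
  t-\sigma\ge\eps t\ge0,
\end{equation}
and the patch lies in $K$.

Conversely, take a point of $K$ at which all gaps are positive. Omit a largest
gap in each bounded chain, sort the others as $y_1\le\dots\le y_d$, and put
$e_j=\min\{L,\lfloor\log_2(y_{j+1}/y_j)\rfloor\}$. For this type
\eqref{eq:core} holds. A chain has at most $d+1$ gaps, so
$\sigma\le(1-4\eps)t$. Now \eqref{eq:rel} and $(1+\eps)/(1-\eps)\le2$ yield
\eqref{eq:patch1} and \eqref{eq:patch2}.

\emph{Step 4: Overlapping patches have comparable norms.} Consider a point of a
patch at which all gaps are positive. By \eqref{eq:patch1} and \eqref{eq:rel},
\begin{equation}\label{eq:loose}
  z_j\le4z_{j+1}\ \ (j<d),\qquad z_{j+1}\le8z_j\ \ (j\text{ not a break}).
\end{equation}
Consequently
\begin{equation}\label{eq:exponent}
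  \bigl|e_j-\min\{L,\log_2(y_{j+1}/y_j)\}\bigr|\le3 .
\end{equation}
Let $\theta_1\le\dots\le\theta_d$ be the values of the gaps that remain when a
largest gap is deleted from each bounded chain. These numbers depend only on
the point. By \eqref{eq:omitted}, an omitted gap is within a factor $1/\eps$ of
the largest gap of its chain. So the $j$th smallest of $y_1,\dots,y_d$ is
$\asymp\theta_j$. Since $y_i\le4y_{i+1}$ for all $i$ by \eqref{eq:loose}, it
follows that $y_j\asymp\theta_j$.

Call two types \emph{neighbors} if their patches have a full-dimensional
intersection. This intersection contains a point at which all gaps are
positive. Mark the data of the second type by a star. At this point
$y_j\asymp y_j^*$, so \eqref{eq:exponent} gives $e_j=e_j^*+O(1)$. Hence every
type has $O(1)$ neighbors, and $w_j\asymp w_j^*$.

A gap $y_k^*$ is either one of the $y_j$, or it is omitted in the first type.
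In the latter case $\bar y_k^*=-\bar\sigma$ for its chain. In both cases
$\bar y_k^*$ is a sum of some vectors $\pm\bar y_j$, and by \eqref{eq:omitted}
each index $j$ that occurs satisfies $y_j\le y_k^*/\eps=O(y_k)$. This implies
$w_j=O(w_k)$. Indeed, $w_j\le w_k$ for $j\le k$, while for $j>k$ we get from
\eqref{eq:loose}
\[
  \frac{w_j}{w_k}=\frac{y_j}{y_k}\cdot\frac{z_k}{z_j}\le4^d\,\frac{y_j}{y_k}.
\]
Therefore $\bar z_k^*=\bar y_k^*/w_k^*$ has norm $O(1)$ in the first type. By
symmetry, the two norms agree up to constant factors.

\emph{Step 5: Removing the overlaps.} Order the types arbitrarily. Cut each
patch by the $O(1)$ hyperplanes that occur in \eqref{eq:patch1} and
\eqref{eq:patch2} for its neighbors. Keep those of the resulting $O(1)$ closed
regions that are not contained in the patch of an earlier neighbor. By Step~3,
the regions kept form a dissection of $K$. By Steps 2 and~4 and
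Lemma~\ref{l:comm}, the $x$-coefficient vectors of all inequalities of a region
have coordinates with numerators and denominators $O(1)$ in the frame of its
patch. Clearing denominators gives a dyadic matrix of height $O(1)$, where the
rows of $U$ are the $u_i$. All numbers have polynomial size, and neighbors and
containments are found by linear programming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Dissect $\hat P$ by Lemma~\ref{l:cells}. Each of the $O(m^{2d})$ cells has
$D\le\Delta^{O(1)}$, so Lemma~\ref{l:patch} dissects it into
$O(\log^{d-1}\Delta)$ cones. Apply Lemma~\ref{l:exact}. In each resulting
half-open cone, the system $Rq\prec0$ defines $Q_i$ and the other inequalities
define $T_i(q)$.
\end{proof}

\section{A parametric counting algorithm without cancellation}
\label{s:integer}

A \emph{floor expression} is a function of $q$ built from rational
affine-linear functions by rational linear combinations and the floor function.
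It differs from a linear form by a bounded function. A \emph{parametric block}
of rank $r_1+\dots+r_s$ is a family of blocks
\[
  B(q)=v(q)+M\bigl(S_{r_1}(n_1(q))\times\dots\times S_{r_s}(n_s(q))\bigr),
  \qquad q\in\Gamma .
\]
The matrix $M$ is constant, and we call its columns the \emph{generators}. The
entries of $v$ are floor expressions, and each $n_j$ is a floor expression or
the constant $\infty$. The \emph{activity region} $\Gamma$ is given by weak and
strict inequalities between floor expressions. For $q\in\Gamma$ we require that
$n_j(q)\in\Z_{\ge0}\cup\{\infty\}$ and that $M$ is injective on the product.
For $q\notin\Gamma$ we put $B(q)=\emptyset$.

\subsection{The lattice points of a half-open chain}
The sets in the next lemma are shifted versions of lecture hall partitions
\cite{BE}.

\begin{lemma}\label{l:chain}
Let $1\le l\le d$. Let $h_1,\dots,h_l$ be positive rationals such that the
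larger of any two is an integer multiple of the smaller. Let
$\theta_1,\dots,\theta_l$, $p_0$ and $p_{l+1}$ be floor expressions with $O(1)$
floors; we also allow $p_{l+1}=\infty$. Then the set of $(p_1,\dots,p_l)$ with
\[
  p_0\prec p_1\prec\dots\prec p_l\prec p_{l+1},\qquad p_j\in\theta_j+h_j\Z,
\]
can be partitioned in polynomial time into $O(1)$ parametric blocks of rank at
most $2l-1$. Their generators lie in $h_1\Z\times\dots\times h_l\Z$, and those
of a single factor are linearly independent. Each block is described with
$O(1)$ floors and $O(1)$ inequalities.
\end{lemma}

\begin{proof}
We use induction on $l$. Let $h=h_s$ be the largest of the $h_j$. For
$0\le j\le l+1$ write
\[
  p_j=\theta_s+ha_j+\rho_j,\qquad a_j\in\Z,\quad0\le\rho_j<h,
\]
with $a_{l+1}=\infty$ if $p_{l+1}=\infty$. For $j=0$, and for $j=l+1$ in the
bounded case, $a_j$ and $\rho_j$ are floor expressions. For the other $j$, the
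lattice condition becomes $\rho_j\in\theta_j-\theta_s+h_j\Z$, which does not
involve $a_j$. In particular $\rho_s=0$. Moreover, $p_j\prec p_{j+1}$ holds if
and only if either $a_j<a_{j+1}$, or $a_j=a_{j+1}$ and
$\rho_j\prec\rho_{j+1}$.

Fix which of $a_0\le\dots\le a_{l+1}$ are equalities. This divides the indices
$0,\dots,l+1$ into runs, and now the $a_j$ vary independently of the $\rho_j$.
Let $r$ be the number of runs that contain neither $0$ nor $l+1$. If $r\ge1$,
the values of $a_j$ on these runs form a strictly increasing sequence strictly
between $a_0$ and $a_{l+1}$. Taking successive differences and subtracting $1$
identifies these sequences with $S_r(a_{l+1}-a_0-r-1)$; we add
$a_{l+1}-a_0\ge r+1$ to the activity conditions. If $r=0$, there is only the
activity condition $a_0<a_{l+1}$ or $a_0=a_{l+1}$.

In each run, the variables $\rho_j$ with $1\le j\le l$ form a chain of the same
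kind as in the lemma. Its lower end is $\rho_0$ or $0$, and its upper end is
$\rho_{l+1}$ or $h$. Substituting $\rho_s=0$ cuts one of these chains in two,
and a part without variables is an activity condition. We are left with
independent chains of positive lengths $l_1,\dots,l_k$, where $\sum l_i=l-1$.
At most one of the $r$ runs contains $s$, so $k\ge r-1$. Applying the induction
hypothesis and taking products, we obtain $O(1)$ blocks of rank at most
\[
  r+\sum_{i=1}^k(2l_i-1)=r+2(l-1)-k\le2l-1 .
\]
The map $(a,\rho)\mapsto p$ is injective and has a constant linear part. The
generators of the new factor are $h$ times the indicator vectors of distinct
nested nonempty sets, so they are linearly independent.
\end{proof}

\subsection{The generating function and the counting function}

\begin{theorem}\label{th:blocks}
For fixed $d$ there is a polynomial-time algorithm that, given $A$ and the
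choice of strict inequalities, computes $N=O(m^{2d}\log^{d-1}\Delta)$
parametric blocks $B_i$ of rank at most $2d-1$, with integer generators, such
that
\[
  [P_q\cap\Z^d]=\sum_{i=1}^N[B_i(q)]\qquad\text{for all }q\in\R^m .
\]
Each block is described with $O(1)$ floors and $m+O(1)$ inequalities.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:real}, it suffices to split the integer points of one
$T_i(q)$ into $O(1)$ blocks and to intersect their activity regions with $Q_i$.
Write $A_i=C\diag(2^{-k_j})U$, where we may assume $k_1\le\dots\le k_d$. The
substitution $X=\diag(2^{-k_j})Ux$ maps $\Z^d$ onto
$\Lambda=\prod_j2^{-k_j}\Z$. It turns the system into $CX\prec\beta$ with
$\beta=E_iq$.

Apply Lemmas \ref{l:cells} and~\ref{l:exact} to the matrix $C$, with $\beta$ as
a free parameter. We obtain $O(1)$ half-open cells with chain coordinates
$p=GX-E\beta$, where $G$ has entries $O(1)$. This partition is valid for all
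$\beta$, so we may substitute $\beta=E_iq$.

Since $G$ is integral and lower triangular and the $k_j$ are nondecreasing, we
have $G\Lambda\subseteq\Lambda$. The index is $D=|\det G|=O(1)$. Hence
$G\Lambda$ is a disjoint union of $O(1)$ cosets of $D\Lambda$. When $GX$ runs
over one coset, the $p_j$ run independently over sets
$\theta_j(q)+D2^{-k_j}\Z$ with $\theta_j$ affine-linear. Apply
Lemma~\ref{l:chain} to each chain and take products. The ranks add up to at
most $2d-1$. The generators lie in $D\Lambda\subseteq G\Lambda$, so they become
integer vectors in the coordinates $x$.
\end{proof}

Let $\Gamma_i$, $v_i$, $r_{ij}$ and $n_{ij}$ be the data of $B_i$, and let
$b_{ij1},\dots,b_{ijr_{ij}}$ be the generators of its $j$th factor. For bounded
$P_q$, Theorem~\ref{th:blocks} gives
\begin{align}
  c(q)&=\sum_{i:\,q\in\Gamma_i}\ \prod_j\binom{n_{ij}(q)+r_{ij}}{r_{ij}},
  \label{eq:count}\\
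  g_{P_q}(z)&=\sum_{i:\,q\in\Gamma_i}z^{v_i(q)}\prod_j
  \mathsf h_{n_{ij}(q)}\bigl(1,z^{b_{ij1}},\dots,z^{b_{ijr_{ij}}}\bigr),
  \label{eq:gf}
\end{align}
where $\mathsf h_n$ is the complete homogeneous polynomial of degree $n$. For
unbounded $P_q$, a factor with $n_{ij}=\infty$ contributes the geometric series
$\prod_k(1-z^{b_{ijk}})^{-1}$ to \eqref{eq:gf}.

\begin{remark}
The identity
$\mathsf h_n(\zeta_0,\dots,\zeta_r)=\sum_k\zeta_k^{n+r}/\prod_{l\ne k}(\zeta_k-\zeta_l)$
turns \eqref{eq:gf} into a sum of $O(N)$ rational functions whose denominators
do not depend on $q$. So we recover a parametric rational generating function
of polynomial size for varying $m$, as in \cite{KV}. The partition also gives
information that a signed sum does not display. The convex hull of a finite
block of rank $r$ has at most $2^r$ vertices, which are images of vertices of
the product of simplices. Hence, for bounded $P_q$, one list of $O(N)$ vectors
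of floor expressions contains the vertices of the integer hull of $P_q$ for all
$q$.
\end{remark}

\subsection{Lower bounds}

\begin{theorem}\label{th:lower}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For all large $\Delta$ there is a simplex $P_q$ with $m=d+1$ such
that, for every $r$, a partition of $P_q\cap\Z^d$ into blocks of rank at most
$r$ needs $\Omega(2^{-r}\log^{d-1}\Delta)$ blocks.
\item[(b)] For every multiple $m$ of $2d$ there is a matrix $A$ with entries
$0,\pm1$ such that a family of parametric blocks, of any ranks, that partitions
$P_q\cap\Z^d$ for all $q$ has at least $(m/2d)^{2d}$ members.
\item[(c)] For infinitely many $\Delta$ there is a bounded $P_q$ with $m=2d$
such that a partition of $P_q\cap\Z^d$ into blocks of rank at most $d$ needs
$\Omega(\Delta^{1/(6d)})$ blocks.
\end{enumerate}
\end{theorem}

Each term of \eqref{eq:main} yields $O(1)$ blocks. So (a) and (b) show that
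each of the two exponents is optimal in Theorem~\ref{th:real} as well as in
Theorem~\ref{th:blocks}. We do not claim that the product of the two lower
bounds is attained.

\begin{proof}
(a) B\'ar\'any, Howe and Lov\'asz \cite{BHL} constructed, for all large $\phi$,
a rational $d$-simplex of encoding size at most $\phi$ whose integer hull has
$\Omega(\phi^{d-1})$ vertices. Take $\phi$ to be a small constant multiple of
$\log\Delta$. Each of these vertices is a vertex of the convex hull of the
block that contains it, and a block has at most $2^r$ such vertices.

(b) Take $m/2d$ lower bounds and $m/2d$ upper bounds for each coordinate $x_i$,
so that $P_q$ is a box. Suppose that $N$ parametric blocks give a partition. We
may assume that all their sizes $n_j$ are finite. Each $n_j$ differs by a
bounded function from a linear form $\lambda_j$. Choose $\beta$ so that, in
every block and for all $q$, the factors with $\lambda_j=0$ have at most
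$\beta$ points in their product.

Select one lower and one upper bound for each $x_i$, and let $\ell_i(q)$ be the
upper minus the lower bound. There are $(m/2d)^{2d}$ selections, and they give
distinct spaces $V=\operatorname{span}(\ell_1,\dots,\ell_d)$. It suffices to
show that each $V$ is the span of the forms $\lambda_j$ of some block.

Choose $q^0$ so that all $\ell_i$ vanish, the unselected bounds are strictly
weaker than the selected ones, and none of the finitely many forms
$\lambda_j\notin V$ vanishes. Obtain $q$ from $q^0$ by raising the selected
upper bound of $x_i$ by $\gamma^i$, for each $i$. For small $\gamma>0$, the box
$P_q$ has side lengths $\ell_i(q)=\gamma^i$, and no nonzero $\lambda_j$
vanishes at $q$. Furthermore, for small $\gamma$ the inequalities
\begin{equation}\label{eq:size}
  \gamma^i/(\beta N)\le\lambda_j(q)\le\gamma^i
\end{equation}
force $\lambda_j$ to be a combination of $\ell_i,\dots,\ell_d$ with a nonzero
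coefficient of $\ell_i$. Fix such a $\gamma$.

Some block contains at least a fraction $1/N$ of $P_{\tau q}\cap\Z^d$ for
arbitrarily large $\tau$. Comparing the growth in $\tau$, we see that its
factors with $\lambda_j\ne0$ have total dimension $d$ and satisfy
\[
  \beta\prod_{\lambda_j\ne0}\lambda_j(q)^{r_j}\ge\frac1N\prod_{i=1}^d\gamma^i .
\]
Their $d$ generators are integer vectors, and they are linearly independent by
injectivity. We can therefore number them so that the $i$th has a nonzero $i$th
coordinate. Let $j(i)$ be its factor. The block lies in the box, so
$0<\lambda_{j(i)}(q)\le\gamma^i$. Together with the product bound, this gives
\eqref{eq:size} for $j=j(i)$ and all $i$. Hence the forms $\lambda_{j(i)}$,
which are all the nonzero forms of the block, span $V$.

(c) Let $a$ be a large integer and $\Delta=a^{2d}$. Consider
\[
  0\le x_d\le a,\qquad0\le x_j<\Delta x_d\quad(j<d).
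\]
The slice $x_d=t$ has $(\Delta t)^{d-1}$ integer points. Take a partition into
$N\le a^{1/3}$ blocks of rank at most $d$, and delete all factors $S_r(0)$.
Call a factor $S_r(n)$ \emph{horizontal} if all its generators have last
coordinate $0$. Horizontal factors have $n\le a\Delta$, and the others have
$n\le a$.

If the non-horizontal factors of a block have total dimension at least $2$, the
block has at most $(a+1)^d(a\Delta+1)^{d-2}=O(\Delta^{d-1})$ points. Every
other block meets the slices whose heights $t$ form an arithmetic progression.
It has the same number of points in each of them, at most $(a\Delta)^{d-1}$.

In $[a/2,a]$ choose two adjacent intervals of $h=\Omega(a/N)$ integers each
that contain no first or last term of these progressions. The numbers of terms
of a progression in the two intervals differ by at most $1$. So the numbers of
integer points over the two intervals differ by $O(N(a\Delta)^{d-1})$. But the
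actual difference is at least $h^2(a/2)^{d-2}\Delta^{d-1}$. Thus $h^2=O(Na)$,
and $N=\Omega(a^{1/3})$.
\end{proof}

\subsection{The complete algorithm}
We collect the steps of the construction.

\begin{algorithm}[Parametric decomposition without signs]\mbox{}\\
\textbf{Input:} $A\in\Z^{m\times d}$ and the set of strict inequalities\\
\textbf{Output:} parametric blocks that partition $P_q\cap\Z^d$ for all
$q\in\R^m$
\begin{enumerate}
\item Dissect $\hat P$ into cells (Lemma~\ref{l:cells}).
\item For each cell:
  \begin{enumerate}
  \item compute the frame of each type (Lemma~\ref{l:frame});
  \item form the patches and cut away their overlaps (Lemma~\ref{l:patch}).
  \end{enumerate}
\item Make the pieces half-open (Lemma~\ref{l:exact}). This gives
\eqref{eq:main}.
\item Split each piece into half-open cells and cosets
(Theorem~\ref{th:blocks}), and each chain into blocks (Lemma~\ref{l:chain}).
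\item Read off $c(q)$ and $g_{P_q}(z)$ from \eqref{eq:count} and \eqref{eq:gf}.
\end{enumerate}
\end{algorithm}

\end{document}
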